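\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}_{+}}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}

\title[The Hilbert transform from $L^\infty$ to BMO]{The Exact Norm of the Hilbert Transform from $L^\infty$ to BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be the Hilbert transform on $\R$. Slavin obtained a lower bound for its norm from $L^\infty$ to $\BMO_p$, $1\le p\le2$, and conjectured that the norm is $2/\pi$ times the John--Nirenberg constant of the line. We compute the norm for $p=1$ and $p=2$, and it is larger than conjectured. For the classical seminorm, every bounded real function $f$ satisfies
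\[
\|Hf\|_{\BMO}\le\frac4\pi\log(1+\sqrt2)\,\|f\|_\infty ,
\]
with equality when $f=2\chi_J-1$ for a bounded interval $J$. If the oscillation is measured from the best constant instead of the mean, we find the norm for every $1\le p<\infty$. We also obtain the optimal bound for the $A_2$ characteristic of $e^{Hf}$.
\end{abstract}

\maketitle

\section{Introduction}

Best constants for the Hilbert transform have been studied for more than fifty years. Its norm on $L^p$, $1<p<\infty$, was found by Pichorides \cite{Pichorides}, and its weak type $(1,1)$ norm by Davis \cite{Davis}; see also Baernstein \cite{Baernstein}. The method of special harmonic and subharmonic functions used in those works has since given many other sharp inequalities, for instance in \cite{Brazitikos,Osekowski,Strzelecki}. All these estimates involve integrals over the whole line or the whole circle.

Here we consider the remaining endpoint, $p=\infty$, where the estimate is local. For a real function $f\in L^\infty(\R)$, let
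\[
Hf(x)=\frac1\pi\,\mathrm{p.v.}\int_\R\Big(\frac1{x-t}+\frac t{1+t^2}\Big)f(t)\,dt .
\]
Writing $g_J$ for the mean of $g$ over a bounded interval $J$, set
\[
\|g\|_{\BMO_p}^p=\sup_J\frac1{|J|}\int_J|g-g_J|^p,\qquad
\|g\|_{\BMO_p^*}^p=\sup_J\inf_{c\in\R}\frac1{|J|}\int_J|g-c|^p .
\]
The classical seminorm is that of $\BMO=\BMO_1$, and the two definitions agree for $p=2$.

It is well known that $H$ maps $L^\infty$ into $\BMO$; see \cite[Chapter~VI]{Garnett}. The usual comparison with the Poisson kernel gives the constant $\sqrt\pi$ for $1\le p\le 2$. In the opposite direction, Slavin \cite[Section~1.1]{Slavin} used the Helson--Szeg\H{o} theorem to show that
\[
\|H\|_{L^\infty\to\BMO_p}\ge\frac2\pi\,\varepsilon_0(p),\qquad 1\le p\le2,
\]
where $\varepsilon_0(p)$ is the John--Nirenberg constant of $\BMO_p$ on an interval. This constant increases from $\varepsilon_0(1)=2/e$ to $\varepsilon_0(2)=1$. He conjectured that equality holds when $\varepsilon_0(p)$ is replaced by the corresponding constant of the line. Stolyarov and Zatitskiy \cite{SZ} later proved that the two constants coincide, so the conjectured norm is $4/(\pi e)\approx0.468$ for $p=1$ and $2/\pi\approx 0.637$ for $p=2$.

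A single example (Lemma~\ref{lem:example}) shows that the conjectured value is too small for every $1\le p\le2$. The real problem is to find a matching upper bound, and we solve it for both standard seminorms.

\begin{theorem}\label{thm:one}
Every real $f\in L^\infty(\R)$ satisfies
\[
\|Hf\|_{\BMO}\le\frac4\pi\log(1+\sqrt2)\,\|f\|_\infty .
\]
The constant, approximately $1.1222$, is attained by $f=2\chi_J-1$ for every bounded interval $J$.
\end{theorem}

\begin{theorem}\label{thm:two}
Let $1\le p<\infty$, and let $\lambda_p$ be the positive solution of
\[
\int_0^{\lambda}s^{p-1}\tanh\frac s2\,ds=2\int_\lambda^\infty\frac{s^{p-1}}{\sinh s}\,ds .
\]
Then every real $f\in L^\infty(\R)$ satisfies
\[
\|Hf\|_{\BMO_p^*}\le\frac{2\lambda_p}\pi\,\|f\|_\infty ,
\]
with equality for $f=2\chi_J-1$. In particular, $\|H\|_{L^\infty\to\BMO_2}=2\lambda_2/\pi\approx1.3935$.
\end{theorem}

The plan of the proof of Theorem~\ref{thm:one} resembles that of Caldera's solution \cite{Caldera} of Korenovskii's conjecture on the Hardy operator in $\BMO$, where one-jump functions are extremal. There the mean oscillation is linearized at the point where the function crosses its mean, and monotone functions are decomposed into one-jump functions. Jensen's inequality for an explicit kernel then leaves a scalar inequality in two parameters. Our function $f$ is not monotone, so the scheme cannot be applied to it. Similar steps appear in our treatment of the dual problem, after an identity has moved that problem outside the interval, where the Cauchy kernel is monotone.

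Section~2 contains the linearization and the extremal example. In Section~3 we prove the identity just mentioned, using a harmonic function on a strip in the tradition of \cite{Baernstein,Davis,Pichorides}. We then estimate its terms by one-jump functions and prove the scalar inequality.

Section~4 prepares the proof of Theorem~\ref{thm:two}. This time the derivative of $|s|^p$ is decomposed into one-jump functions. The decomposition produces an analytic function on a strip whose boundary values trace a convex curve, and the supporting lines of this curve replace Jensen's inequality.

The theorems are proved in Section~5. The second one is completed by a residue computation, in the spirit of the duality method for extremal problems in Hardy spaces \cite[Chapter~IV]{Garnett}. We also deduce sharp bounds for atoms and for Helson--Szeg\H{o} weights. Section~6 discusses what is left open, in particular the norm into $\BMO_p$ for $p\ne1,2$.

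\section{Preliminaries on BMO and the Hilbert transform}

Modulo constants, $H$ commutes with translations and dilations. It is therefore enough to estimate oscillations on
\[
I=(-1,1).
\]
We write $\Omega(g;I)=\frac12\int_I|g-g_I|$, and $\Cp$ denotes the upper half-plane.

\begin{definition}\label{def:atom}
With a measurable set $E\subset I$, $0<|E|<2$, we associate
\[
\delta=\frac{|E|}2,\qquad m=|1-2\delta|,\qquad a=\chi_E-\delta\chi_I,\qquad
u(x)=\mathrm{p.v.}\int_I\frac{a(t)}{t-x}\,dt .
\]
\end{definition}

Thus $0\le m<1$, $|a|\le(1+m)/2$ and $\int a=0$. The function $u$ lies in $L^2(\R)$ and is $O(x^{-2})$ at infinity, so it is integrable. The set on which $Hf$ exceeds its mean will play the role of the crossing point of \cite{Caldera}.

\begin{lemma}\label{lem:linear}
Let $f\in L^\infty(\R)$ be real, with $Hf$ not a.e.\ constant on $I$, and let $E=\{x\in I:Hf(x)>(Hf)_I\}$. Then
\[
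\Omega(Hf;I)=\frac1\pi\int_\R f(x)u(x)\,dx .
\]
\end{lemma}

\begin{proof}
The positive and negative parts of $Hf-(Hf)_I$ have equal integrals over $I$. Hence $\Omega(Hf;I)=\int_E(Hf-(Hf)_I)=\int a\,Hf$. Constants do not contribute to the last integral. Now use the antisymmetry of the Hilbert transform on $L^2$ for $f\chi_{(-2,2)}$, and Fubini's theorem for the rest of $f$.
\end{proof}

We next introduce the constants, treating powers and exponentials together.

\begin{definition}
A \emph{gauge} is one of the functions $\varphi(s)=|s|^p$, $1\le p<\infty$, or $\varphi(s)=\cosh\gamma s$, $0<\gamma<1$. We denote by $\lambda=\lambda_\varphi$ the positive solution of
\begin{equation}\label{eq:lambda}
\int_0^\lambda\varphi'(s)\tanh\frac s2\,ds=2\int_\lambda^\infty\frac{\varphi'(s)}{\sinh s}\,ds ,
\end{equation}
and put
\[
\alpha=\tanh\frac\lambda2,\qquad f_0=\frac\pi2\big(2\chi_{(-\alpha,\alpha)}-1\big),\qquad
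g_0(x)=Hf_0(x)=\log\Big|\frac{x+\alpha}{x-\alpha}\Big| .
\]
\end{definition}

The solution exists and is unique, since the left side of \eqref{eq:lambda} increases from $0$ to $\infty$ and the right side decreases to $0$. For $\varphi(s)=|s|$ the equation reads $\cosh(\lambda/2)=\coth(\lambda/2)$, so that
\[
\lambda_1=2\log(1+\sqrt2),\qquad \alpha=1/\sqrt2 .
\]
For $\varphi(s)=s^2$ one finds $\lambda_2\approx2.189$.

\begin{lemma}\label{lem:example}
For every gauge, $(g_0)_I=0$ and
\[
\min_{c\in\R}\frac12\int_I\varphi(g_0-c)=\frac12\int_I\varphi(g_0)=\varphi(\lambda).
\]
\end{lemma}

\begin{proof}
Since $g_0$ is odd, its mean vanishes, and the convex function $c\mapsto\int_I\varphi(g_0-c)$ is even. For $s>0$, the set $\{x\in(0,1):g_0(x)>s\}$ is the interval with endpoints $\alpha\tanh(s/2)$ and $\min\{1,\alpha\coth(s/2)\}$. Its length is $1-\alpha\tanh(s/2)$ if $s\le\lambda$, and $2\alpha/\sinh s$ if $s\ge\lambda$. By the layer-cake formula and \eqref{eq:lambda},
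\[
\int_0^1\varphi(g_0)=\varphi(\lambda)-\alpha\int_0^\lambda\varphi'(s)\tanh\frac s2\,ds+2\alpha\int_\lambda^\infty\frac{\varphi'(s)}{\sinh s}\,ds=\varphi(\lambda).\qedhere
\]
\end{proof}

\section{The exterior kernel and one-jump functions}

By Lemma~\ref{lem:linear}, Theorem~\ref{thm:one} requires a bound for $\int_\R|u|$. Inside $I$ the function $u$ may be very irregular. We first show that this integral is nevertheless determined by $m$ and by the values of $u$ outside $I$. For $0\le m<1$, define
\[
K_m(y)=\frac2\pi\int_0^y\arctan\Big(\frac{\cos(\pi m/2)}{\sinh r}\Big)\,dr,\qquad 0\le y\le\infty .
\]
This function is bounded, strictly increasing and concave. If $m>0$, then $K_m<K_0$ on $(0,\infty]$.

\begin{lemma}\label{lem:identity}
In the notation of Definition~\ref{def:atom},
\[
\int_\R|u|=2K_m(\infty)+\int_1^\infty\Big(K_m\big(|u(x)|\big)+K_m\big(|u(-x)|\big)\Big)\,dx .
\]
\end{lemma}

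\begin{proof}
On the strip $S=\{s+i\theta:0<\theta<\pi\}$, let $U$ be the Poisson integral of the function equal to $|s|$ on both boundary lines:
\[
U(s+i\theta)=\frac1\pi\int_\R|s-r|\,\frac{\sin\theta\cosh r}{\sinh^2r+\sin^2\theta}\,dr .
\]
Then $U$ is harmonic in $S$ and continuous on $\overline S$. The difference $U(s+i\theta)-|s|$ is bounded and tends to $0$ as $|s|\to\infty$. Moreover $\partial_sU=\frac2\pi\arctan(\sinh s/\sin\theta)$. Put $w_0=i\pi\delta$. Since $\sin\pi\delta=\cos(\pi m/2)$, it follows that
\begin{equation}\label{eq:U}
U(w_0+s)-U(w_0)=|s|-K_m(|s|)\quad(s\in\R),\qquad U(w_0)=K_m(\infty).
\end{equation}
Also $|U(w)-U(w_0)|\le C|w-w_0|$ on $\overline S$, because $U$ is smooth near $w_0$ and has linear growth.

Let $\Phi(z)=\int_Ia(t)(t-z)^{-1}dt$. This function belongs to the Hardy space $H^2(\Cp)$, has boundary values $u+i\pi a$, and is $O(|z|^{-2})$ at infinity. Its imaginary part is the Poisson integral of $\pi a$, so $w_0+\Phi$ maps $\Cp$ into $S$. Hence
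\[
h=U(w_0+\Phi)-U(w_0)
\]
is harmonic in $\Cp$, and $|h|\le C|\Phi|$. In particular the norms $\|h(\cdot+iy)\|_2$ are bounded, so $h$ is the Poisson integral of its boundary values. These are integrable, and dominated convergence gives
\[
\int_\R h(x)\,dx=\lim_{y\to\infty}\pi y\,h(iy)=0 .
\]
For a.e.\ $x\in I$, the point $w_0+\Phi(x)=u(x)+i\pi\chi_E(x)$ lies on $\partial S$, so $h=|u|-K_m(\infty)$ there. Outside $I$, \eqref{eq:U} gives $h=|u|-K_m(|u|)$. The lemma follows.
\end{proof}

Outside $I$ we split the Cauchy kernel into its odd and even parts, each of which is monotone on $(0,1)$. For $x>1$, write
\[
x=\frac12\Big(\zeta+\frac1\zeta\Big),\quad 0<\zeta<1,\qquad
y_j=y_j(x)=\log\frac{1+\zeta^j}{1-\zeta^j},\quad j=2,3 .
\]

\begin{lemma}\label{lem:exterior}
For every $x>1$,
\[
\frac{|u(x)|+|u(-x)|}2\le\max\{y_2,(1+m)y_3\}.
\]
If $E$ is $(0,1)$ or $(-1,0)$, then $|u(x)|=|u(-x)|=y_2$. Up to null sets, these are the only cases of equality with $m=0$.
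\end{lemma}

\begin{proof}
The left side equals $\max\{|A|,|B|\}$, where
\[
A=-\frac{u(x)+u(-x)}2=\int_I\frac{t\,a(t)}{x^2-t^2}\,dt,\qquad
B=\frac{u(-x)-u(x)}2=\int_I\frac{x\,a(t)}{x^2-t^2}\,dt .
\]
The kernel in $A$ is odd, so $a$ may be replaced there by $\chi_E-\frac12$. Thus
\[
|A|\le\int_0^1\frac{t\,dt}{x^2-t^2}=\log\frac x{\sqrt{x^2-1}}=y_2 .
\]
Equality holds exactly when $E$ is one of the two halves of $I$, and then $B=0$.

Next, $B=\int_0^1bq$, where $b(t)=a(t)+a(-t)$ and $q(t)=x/(x^2-t^2)$. We have $|b|\le1+m$ and $\int_0^1b=0$, and therefore $|\int_s^1b|\le(1+m)\min\{s,1-s\}$. The increasing function $q$ is a superposition of one-jump functions, $q=q(0)+\int_0^1\chi_{(s,1)}\,q'(s)\,ds$. Consequently,
\begin{align*}
\frac{|B|}{1+m}&\le\int_0^1\min\{s,1-s\}\,q'(s)\,ds=\int_{1/2}^1q-\int_0^{1/2}q\\
&=\frac12\log\frac{x+1}{x-1}-\log\frac{2x+1}{2x-1}
=\log\frac{1+\zeta}{1-\zeta}-\log\frac{1+\zeta+\zeta^2}{1-\zeta+\zeta^2}=y_3 .
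\end{align*}
The last assertion follows because $y_3<y_2$.
\end{proof}

When $m>0$ and $x$ is close to $1$, the quantity $(1+m)y_3$ exceeds $y_2$. The following scalar inequality shows that the decrease of $K_m$ with $m$ makes up for this excess.

\begin{lemma}\label{lem:scalar}
For $0\le m<1$ and $0<\zeta<1$,
\[
K_m\big(\max\{y_2,(1+m)y_3\}\big)\le K_0(y_2).
\]
\end{lemma}

\begin{proof}
We may assume that $(1+m)y_3>y_2$. Put $d=y_2-y_3>0$. We have $K_m'(y)\le K_0'(y)=\frac4\pi\arctan e^{-y}\le\frac4\pi e^{-y}$, and $0<my_3-d\le m^2y_3^2/(4d)$. By concavity,
\[
K_m((1+m)y_3)-K_m(y_2)\le\frac4\pi e^{-y_2}(my_3-d)\le\frac{m^2}\pi\,\frac{e^{-y_2}y_3^2}{d}.
\]
Since $\tanh(y_j/2)=\zeta^j$, we have $y_3^2\le4\sinh^2(y_3/2)=4\zeta^6/(1-\zeta^6)$ and
\[
d\ge2\tanh\frac d2=\frac{2\zeta^2}{1+\zeta+\zeta^2+\zeta^3+\zeta^4}\ge\frac{\zeta^2}{1+\zeta^2+\zeta^4}=\frac{\zeta^2(1-\zeta^2)}{1-\zeta^6}.
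\]
Together with $e^{-y_2}=(1-\zeta^2)/(1+\zeta^2)$, this yields
\begin{equation}\label{eq:gain}
K_m((1+m)y_3)-K_m(y_2)\le\frac{4m^2}\pi\,\frac{\zeta^4}{1+\zeta^2}.
\end{equation}

Now let $\kappa=\cos(\pi m/2)$. The concavity of the sine gives $1-\kappa=2\sin^2(\pi m/4)\ge m^2$. Hence
\[
\arctan\frac1{\sinh r}-\arctan\frac\kappa{\sinh r}=\int_\kappa^1\frac{\sinh r}{\sinh^2r+t^2}\,dt\ge m^2\,\frac{\sinh r}{\cosh^2r}.
\]
Integration over $(0,y_2)$ gives
\begin{equation}\label{eq:loss}
K_0(y_2)-K_m(y_2)\ge\frac{2m^2}\pi\Big(1-\frac1{\cosh y_2}\Big)=\frac{4m^2}\pi\,\frac{\zeta^4}{1+\zeta^4}.
\end{equation}
The right side of \eqref{eq:loss} is at least that of \eqref{eq:gain}.
\end{proof}

\section{The strip map and its supporting lines}

Throughout this section $\varphi$ is a gauge other than $|s|$. For the power gauges we set $\gamma=1/2$, so that $\varphi$, $\varphi'$ and $\varphi''$ are always $O(e^{\gamma|s|})$ at infinity, with $\gamma<1$. Let
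\[
\Sigma=\{\omega=\xi+i\eta:|\xi|<\pi/2\},\qquad L(\omega)=\frac1\pi\log\tan\Big(\frac\pi4+\frac\omega2\Big).
\]
The function $L$ is analytic in $\Sigma$, odd, and real on the real axis. Its derivative $1/(\pi\cos\omega)$ has positive real part, and $L(\omega)=\frac i2\sgn\eta+O(e^{-|\eta|})$ for $|\eta|\ge1$. On the boundary its imaginary part is a one-jump function:
\[
L\Big(\pm\frac\pi2+i\eta\Big)=\pm\ell(\eta)+\frac i2\sgn\eta,\qquad \ell(\eta)=\frac1\pi\log\coth\frac{|\eta|}2 .
\]
Since $\varphi'(\eta)=\frac12\int_0^\infty(\sgn(\eta-s)+\sgn(\eta+s))\varphi''(s)\,ds$, we are led to define
\[
G(\omega)=\int_0^\infty\big(L(\omega-is)+L(\omega+is)\big)\varphi''(s)\,ds,\qquad
\Lambda(\omega)=\int_0^\omega G(w)\,dw .
\]
The singularities of $L$ are logarithmic, $\varphi''\in L^r_{\mathrm{loc}}$ for some $r>1$, and the sum in parentheses is $O(e^{|\eta|-s})$ for $s\ge|\eta|+1$. Therefore $G$ and $\Lambda$ are analytic in $\Sigma$, continuous on $\overline\Sigma$, and $O(e^{\gamma|\eta|})$. Both are real on the real axis, $G$ is odd, $\Lambda$ is even, and
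\begin{equation}\label{eq:G}
G\Big(\pm\frac\pi2+i\eta\Big)=\pm k(\eta)+i\varphi'(\eta),\qquad k(\eta)=\int_\R\ell(\eta-s)\varphi''(s)\,ds>0 .
\end{equation}

\begin{lemma}\label{lem:strip}
The functions $G$ and $\Lambda$ have the following properties.
\begin{enumerate}
\item[(i)] The only zero of $G$ in $\overline\Sigma$ is $0$, and $G'(0)>0$. The function $|G|$ is bounded away from zero for $|\eta|\ge1$, and $\Lambda\ge0$ on $[-\pi/2,\pi/2]$.
\item[(ii)] If $\omega\in\overline\Sigma$ and $\omega_0\in\partial\Sigma$, then
\[
\re\big(\Lambda(\omega)-\Lambda(\omega_0)\big)\le\varphi(\im\omega_0)-\varphi(\im\omega).
\]
\item[(iii)] If $\omega\in\overline\Sigma$ and $\omega_0\in\partial\Sigma$, then
\[
\re\omega_0\cdot\re\frac{\Lambda(\omega)-\Lambda(\omega_0)}{G(\omega_0)}\le0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\re G'>0$ in $\Sigma$. Hence $\re G$ increases strictly with $\xi$, and $\im G$ increases strictly with $\eta$. By symmetry they vanish for $\xi=0$ and $\eta=0$, respectively. With \eqref{eq:G}, this shows that on $\overline\Sigma$ they have the signs of $\xi$ and $\eta$. It also shows that $|\im G|\ge\min_{|\xi|\le\pi/2}\im G(\xi+i)>0$ for $|\eta|\ge1$. All the assertions follow.

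(ii) The function $\varphi(\eta)+\re\Lambda(\xi+i\eta)$ is subharmonic. By \eqref{eq:G} it is constant on each boundary line, and the two constants agree because it is even. Apply the Phragm\'en--Lindel\"of principle.

(iii) The expression is unchanged when $\omega_0$ or $\omega$ changes sign, and it is harmonic in $\omega$. By the Phragm\'en--Lindel\"of principle we may thus assume that $\omega_0=\pi/2+i\eta_0$ and $\omega=\pi/2+i\eta$. With $R=\varphi'/k$, formula \eqref{eq:G} gives
\[
\frac d{d\eta}\re\Big(\Lambda\Big(\frac\pi2+i\eta\Big)\overline{G(\omega_0)}\Big)=k(\eta)k(\eta_0)\big(R(\eta_0)-R(\eta)\big).
\]
The maximum is therefore attained at $\eta=\eta_0$, provided that the odd continuous function $R$ increases on $(0,\infty)$. If $\varphi(s)=|s|^p$, the substitution $s=\eta t$ gives
\[
\frac1{R(\eta)}=(p-1)\int_\R|t|^{p-2}\,\ell\big(\eta(1-t)\big)\,dt ,
\]
which decreases for $\eta>0$. If $\varphi(s)=\cosh\gamma s$, then $k(\eta)=\gamma^2\cosh(\gamma\eta)\int_\R\ell(s)\cosh\gamma s\,ds$, so $R(\eta)$ is a positive multiple of $\tanh\gamma\eta$.
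\end{proof}

We now bring in the extremal example. The function
\[
\Psi_0(z)=-\frac\pi2+i\log\frac{z+\alpha}{z-\alpha}
\]
maps $\Cp$ conformally onto $\Sigma$ and has boundary values $f_0+ig_0$. It satisfies $\Psi_0(i\alpha)=0$, $\Psi_0'(i\alpha)=i/\alpha$ and $\Psi_0(\infty)=-\pi/2$. Define
\[
\Phi_0(z)=\frac2\pi\int_0^1\frac{t\,\varphi'(g_0(t))}{t^2-z^2}\,dt,\qquad
Z(z)=k(0)-\frac2\pi\int_1^\infty\frac{t\,\varphi'(g_0(t))}{t^2-z^2}\,dt .
\]
Here $\varphi'(g_0(t))$ is positive, is $O(|t-\alpha|^{-\gamma})$ near $\alpha$, and decays like a negative power of $t$ at infinity. So $\Phi_0$ is analytic off $[-1,1]$, and $Z$ is analytic off $\R\setminus I$. The next lemma is where the choice \eqref{eq:lambda} of $\lambda$ enters the upper bound.

\begin{lemma}\label{lem:signs}
We have $\Phi_0=G\circ\Psi_0+Z$ in $\Cp$. Moreover $f_0Z\ge0$ on $I$, $f_0\Phi_0\ge0$ on $\R\setminus[-1,1]$, and $\Phi_0(i\alpha)>0$.
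\end{lemma}

\begin{proof}
The function $G\circ\Psi_0$ is continuous on $\overline{\Cp}\cup\{\infty\}$ except at $\pm\alpha$, where it is $O(|z\mp\alpha|^{-\gamma})$. Since $\gamma<1$, its imaginary part is the Poisson integral of its boundary values, which form the odd function $\varphi'(g_0)$. Hence $G\circ\Psi_0$ differs by a constant from $\frac2\pi\int_0^\infty t\varphi'(g_0(t))(t^2-z^2)^{-1}dt$. Letting $z=iy\to\infty$ shows that the constant is $G(-\pi/2)=-k(0)$. This proves the identity.

The assertions about the sign of $\Phi_0$ are clear from its definition. The function $Z$ is even and decreases on $[0,1)$, so it remains to check that $Z(\alpha)=0$. Integration by parts gives $k(0)=\frac2\pi\int_0^\infty\varphi'(s)/\sinh s\,ds$. In the other term substitute $t=\alpha\coth(s/2)$, so that $g_0(t)=s$. We obtain
\[
\pi Z(\alpha)=2\int_0^\infty\frac{\varphi'(s)}{\sinh s}\,ds-\int_0^\lambda\varphi'(s)\coth\frac s2\,ds .
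\]
This vanishes by \eqref{eq:lambda}, because $\coth(s/2)=\tanh(s/2)+2/\sinh s$.
\end{proof}

\section{The main results}

We begin with the dual form of Theorem~\ref{thm:one}. It says that the extremal $a$ has a single jump inside $I$.

\begin{theorem}\label{thm:dual}
In the notation of Definition~\ref{def:atom},
\[
\int_\R|u|\le4\log(1+\sqrt2).
\]
Equality holds if and only if $E$ is $(0,1)$ or $(-1,0)$, up to a null set.
\end{theorem}

\begin{proof}
We apply in turn Lemma~\ref{lem:identity}, Jensen's inequality for the concave function $K_m$, and Lemmas~\ref{lem:exterior} and~\ref{lem:scalar}:
\begin{align*}
\int_\R|u|&\le2K_m(\infty)+2\int_1^\infty K_m\Big(\frac{|u(x)|+|u(-x)|}2\Big)\,dx\\
&\le2K_0(\infty)+2\int_1^\infty K_0(y_2(x))\,dx .
\end{align*}
By Lemmas~\ref{lem:identity} and~\ref{lem:exterior}, the last expression equals $\int_\R|u_0|$, where $u_0(x)=\frac12\log|x^{-2}-1|$ corresponds to $E=(0,1)$.

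To evaluate it, take the gauge $\varphi(s)=|s|$. Then $\alpha=1/\sqrt2$, so $f_0=\frac\pi2\sgn u_0$, and $g_0$ exceeds its mean over $I$ exactly on $(0,1)$. Lemmas~\ref{lem:linear} and~\ref{lem:example} give $\int_\R|u_0|=2\Omega(g_0;I)=2\lambda_1=4\log(1+\sqrt2)$.

Finally, equality forces $K_m(\infty)=K_0(\infty)$, that is, $m=0$. As $K_0$ is strictly increasing, it also forces equality in Lemma~\ref{lem:exterior} for a.e.\ $x>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Lemma~\ref{lem:linear} and Theorem~\ref{thm:dual} give $\Omega(Hf;I)\le\frac4\pi\log(1+\sqrt2)\|f\|_\infty$. The same bound holds on every interval by translation and dilation. By Lemma~\ref{lem:example} equality holds for $f_0$, and hence for every $2\chi_J-1$.
\end{proof}

The other gauges are covered by the following local estimate.

\begin{theorem}\label{thm:local}
Let $\varphi$ be a gauge and let $f$ be real, with $\|f\|_\infty\le\pi/2$. Then, for every bounded interval $J$,
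\[
\inf_{c\in\R}\frac1{|J|}\int_J\varphi(Hf-c)\le\varphi(\lambda_\varphi).
\]
Equality holds for $f=f_0$ and $J=I$.
\end{theorem}

\begin{proof}
The statement about equality is Lemma~\ref{lem:example}, and the case $\varphi(s)=|s|$ follows from Theorem~\ref{thm:one}. So let $\varphi$ be as in Section~4, and let $J=I$.

Consider first a bounded continuous function $\Psi:\overline{\Cp}\to\overline\Sigma$ which is analytic in $\Cp$ and real at $i\alpha$. Put
\[
F=\frac{\Phi_0}{G\circ\Psi_0}\,\big(\Lambda\circ\Psi-\Lambda\circ\Psi_0\big)
=\Big(1+\frac Z{G\circ\Psi_0}\Big)\big(\Lambda\circ\Psi-\Lambda\circ\Psi_0\big).
\]
The two expressions agree by Lemma~\ref{lem:signs}. By Lemma~\ref{lem:strip}(i), $F$ is analytic in $\Cp$ except for at most a simple pole at $i\alpha$. It extends continuously to $\R\setminus\{\pm\alpha,\pm1\}$. The second expression shows that $F=O(|z\mp\alpha|^{-\gamma})$ near $\pm\alpha$. The first shows that $F$ grows at most logarithmically near $\pm1$ and is $O(|z|^{-2})$ at infinity. The residue theorem therefore applies, and
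\begin{equation}\label{eq:residue}
\int_\R F(x)\,dx=\frac{2\pi\alpha\,\Phi_0(i\alpha)}{G'(0)}\,\Lambda\big(\Psi(i\alpha)\big)\ge0 .
\end{equation}

We now use Lemma~\ref{lem:strip} with $\omega=\Psi(x)$ and $\omega_0=\Psi_0(x)=f_0(x)+ig_0(x)$. For $|x|>1$, the number $\Phi_0(x)$ is real and has the sign of $\re\omega_0$. The first expression for $F$ and part (iii) give $\re F(x)\le0$. For $x\in I\setminus\{\pm\alpha\}$, the number $Z(x)$ is real and has the sign of $\re\omega_0$. The second expression and parts (ii) and (iii) give
\[
\re F(x)\le\varphi(g_0(x))-\varphi(\im\Psi(x)).
\]
Combining these bounds with \eqref{eq:residue} and Lemma~\ref{lem:example}, we get
\begin{equation}\label{eq:analytic}
\int_I\varphi(\im\Psi)\le\int_I\varphi(g_0)=2\varphi(\lambda).
\end{equation}

Given $f$, let $\Psi:\Cp\to\overline\Sigma$ be the analytic function which is real at $i\alpha$ and whose real part is the Poisson integral of $f$. Its nontangential limits are $f+i(Hf-c)$ a.e., for some $c\in\R$. Let $M(z)=(z-i\alpha)/(z+i\alpha)$. For $0<\rho<1$, estimate \eqref{eq:analytic} applies to $\Psi(M^{-1}(\rho M(z)))$. Let $\rho\to1$ and use Fatou's lemma.
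\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Apply Theorem~\ref{thm:local} with $\varphi(s)=|s|^p$ and use homogeneity.
\end{proof}

Two consequences follow. The first concerns atoms of the real Hardy space.

\begin{corollary}
Let $b$ be a real function supported in a bounded interval $J$, with $|b|\le1/|J|$ and $\int b=0$. Then the usual $L^2$ Hilbert transform of $b$ has $L^1(\R)$ norm at most $\frac4\pi\log(1+\sqrt2)$. The bound is attained by $b=\frac12\chi_I\sgn$.
\end{corollary}

\begin{proof}
As in Lemma~\ref{lem:linear}, this norm is the supremum of $|\int b\,Hf|$ over real $f$ with $\|f\|_\infty\le1$. Since $|\int b\,Hf|\le\|Hf\|_{\BMO}$, Theorem~\ref{thm:one} applies. The extremal is the one in Theorem~\ref{thm:dual}.
\end{proof}

The second concerns the weights $w=e^{Hv}$, $\|v\|_\infty<\pi/2$, of the Helson--Szeg\H{o} theorem \cite{HS}. It is classical that $[w]_{A_2}=\sup_Jw_J(w^{-1})_J$ is finite for them, and we can now give the best bound.

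\begin{corollary}
Let $0<\gamma<1$, and let $\lambda$ solve \eqref{eq:lambda} for $\varphi(s)=\cosh\gamma s$. If $v$ is real and $\|v\|_\infty\le\pi\gamma/2$, then
\[
[e^{Hv}]_{A_2}\le\cosh^2(\gamma\lambda).
\]
Equality holds for $v=\gamma f_0$, that is, for the weight $|(x+\alpha)/(x-\alpha)|^\gamma$.
\end{corollary}

\begin{proof}
Let $w=e^{Hv}$ and $f=v/\gamma$. For every $c\in\R$,
\[
\big(w_J(w^{-1})_J\big)^{1/2}\le\frac{e^{-\gamma c}w_J+e^{\gamma c}(w^{-1})_J}2=\frac1{|J|}\int_J\varphi(Hf-c),
\]
and Theorem~\ref{thm:local} gives the bound. For $w=e^{\gamma g_0}$, the oddness of $g_0$ and Lemma~\ref{lem:example} give $w_I=(w^{-1})_I=\cosh\gamma\lambda$.
\end{proof}

\section{Open problems}

\subsection{Oscillation about the mean}

Lemma~\ref{lem:example} gives $\|H\|_{L^\infty\to\BMO_p}\ge2\lambda_p/\pi$ for all $p\ge1$. We have proved equality only for $p=1$ and $p=2$. For the other exponents, the constant $c$ supplied by the proof of Theorem~\ref{thm:local} is the Poisson integral of $Hf$ at $i\alpha$, which need not equal $(Hf)_I$. We expect that this does not affect the norm.

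\begin{conjecture}
For every $1\le p<\infty$ and every real $f\in L^\infty(\R)$,
\[
\|Hf\|_{\BMO_p}\le\frac{2\lambda_p}\pi\,\|f\|_\infty .
\]
\end{conjecture}

\subsection{The Riesz transforms}

Define $\BMO(\R^n)$ by means of cubes with sides parallel to the axes. Testing on functions of one coordinate shows that each Riesz transform has norm at least $\frac4\pi\log(1+\sqrt2)$ from $L^\infty(\R^n)$ to $\BMO(\R^n)$. Our upper bounds rely on analytic functions, and we do not know whether equality holds for any $n\ge2$.

\begin{thebibliography}{99}

\bibitem{Baernstein} A. Baernstein II, \emph{Some sharp inequalities for conjugate functions}, Indiana Univ. Math. J. \textbf{27} (1978), 833--852.

\bibitem{Brazitikos} S. Brazitikos, \emph{Sharp estimates for conjugate functions with applications to trigonometric polynomials}, arXiv:2605.18087.

\bibitem{Caldera} A. Caldera, \emph{The sharp reverse Hardy inequality in BMO for nonincreasing functions}, arXiv:2608.08093.

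\bibitem{Davis} B. Davis, \emph{On the weak type $(1,1)$ inequality for conjugate functions}, Proc. Amer. Math. Soc. \textbf{44} (1974), 307--311.

\bibitem{Garnett} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, New York, 1981.

\bibitem{HS} H. Helson and G. Szeg\H{o}, \emph{A problem in prediction theory}, Ann. Mat. Pura Appl. (4) \textbf{51} (1960), 107--138.

\bibitem{Osekowski} A. Os\k{e}kowski, \emph{A sharp one-sided bound for the Hilbert transform}, Proc. Amer. Math. Soc. \textbf{141} (2013), 873--882.

\bibitem{Pichorides} S. K. Pichorides, \emph{On the best values of the constants in the theorems of M. Riesz, Zygmund and Kolmogorov}, Studia Math. \textbf{44} (1972), 165--179.

\bibitem{Slavin} L. Slavin, \emph{The John--Nirenberg constant of $\mathrm{BMO}^p$, $1\le p\le2$}, arXiv:1506.04969.

\bibitem{SZ} D. Stolyarov and P. Zatitskiy, \emph{Sharp transference principle for $\mathrm{BMO}$ and $A_p$}, arXiv:1908.09497.

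\bibitem{Strzelecki} M. Strzelecki, \emph{A note on sharp one-sided bounds for the Hilbert transform}, Proc. Amer. Math. Soc. \textbf{144} (2016), 1171--1181.

\end{thebibliography}

\end{document}
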